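\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\bX}{\mathbb X}
\newcommand{\bP}{\mathbb P}
\newcommand{\bx}{\mathbf x}
\newcommand{\Oo}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Int}{\mathrm{Int}}
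\newcommand{\Den}{\mathrm{Den}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\length}{\operatorname{length}}

\begin{document}

\title{The coherent cohomology of Kudla--Rapoport cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection number in the Kudla--Rapoport formula is the Euler characteristic of a complex of finite length. We study the cohomology modules of this complex. At an inert prime we prove that the complex is self-dual, in every dimension and for every lattice. For a vertex lattice we relate it to the Hodge cohomology of a Deligne--Lusztig variety, on which $p$ acts as a Lefschetz operator, and we find its annihilator. For an isolated intersection we show that its elementary divisors determine the whole local density polynomial. At a ramified prime we compute the modules completely in the Drinfeld case of $U(1,1)$.
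\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kudla's arithmetic Siegel--Weil formula (\cite{Kud97}) expresses arithmetic degrees of special cycles through derivatives of Eisenstein series. For unitary groups, its local form at an inert prime was conjectured by Kudla and Rapoport (\cite{KR11}). It was proved by Terstiege in rank three (\cite{Ter13}) and by Li and Zhang in general (\cite{LZ22}). At a ramified prime the formula has correction terms. They were found for $U(1,1)$ by He, Shi and Yang (\cite{HSY}), and the formula for Kr\"amer models of all dimensions was proved in \cite{HLSY}. For other levels and groups, see for example \cite{CHZ}, \cite{Luo}, \cite{CHLZ} and \cite{HZ}.

These works are about a number, the Euler characteristic of a derived intersection of divisors. In this paper we ask what the individual cohomology modules are. They are not determined by classes in $K$-theory, and we have not found them studied in the literature.

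Let $p>2$ and $k=\bar{\mathbb F}_p$. Let $F/F_0$ be a quadratic extension of $p$-adic fields, and let $q$ be the cardinality of the residue field of $F_0$. We consider two regular formal schemes $\cN$ of dimension $n$ over $\Oo_{\breve F}$.
\begin{enumerate}
\item The \emph{inert case}: $F_0=\Q_p$, $F=\Q_{p^2}$, and $\cN$ is the Rapoport--Zink space of signature $(1,n-1)$ of \cite{KR11}. We write $W=W(k)=\Oo_{\breve F}$.
\item The \emph{ramified case}: $F=F_0(\pi)$ with $\pi^2$ a uniformizer of $F_0$, $n=2$, and $\cN$ is the Kr\"amer model of \cite{HSY}. Its space of special homomorphisms is isotropic.
\end{enumerate}
Let $\bV$ be the Hermitian space of special homomorphisms, and let $\cZ(x)$ be the special divisor of $x\in\bV\setminus\{0\}$. Let $L\subset\bV$ be an integral lattice of rank $n$ with a basis $\bx=(x_1,\dots,x_n)$ and Gram matrix $T$. Write $\val(L)$ for the valuation of $\det T$ in $F_0$. Put $\cZ(L)=\bigcap_i\cZ(x_i)$ and
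\[
\cK(\bx)=\Oo_{\cZ(x_1)}\otimes^{\mathbb L}\cdots\otimes^{\mathbb L}\Oo_{\cZ(x_n)},
\qquad H^i(\bx)=H^i(\cN,\cK(\bx)).
\]
The $H^i(\bx)$ are $\Oo_{\breve F}$-modules of finite length, and
\[
\Int(L)=\sum_i(-1)^i\length H^i(\bx).
\]
All our results hold for every basis $\bx$ of $L$.

The first one says that derived special cycles of full rank have trivial dualizing complex.

\begin{theorem}\label{main1}
In the inert case, for every $n$, every $L$ and every $i$, there is a perfect pairing
\[
H^i(\bx)\times H^{-i}(\bx)\longrightarrow W[1/p]/W.
\]
In particular $H^i(\bx)=0$ for $|i|>\dim\cZ(L)$, and
\[
\Int(L)=\length H^0(\bx)+2\sum_{i>0}(-1)^i\length H^i(\bx).
\]
\end{theorem}

The \emph{type} of $L$ is the minimal number of generators of $L^\vee/L$. In the inert case $L$ is a \emph{vertex lattice} if $pL^\vee\subset L$. Its type is then an odd number $2m+1$, and $\cZ(L)$ is a smooth projective $k$-variety of dimension $m$. So the classical cycle lies in the special fiber. For $m>0$ the derived cycle does not.

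\begin{theorem}\label{main2}
In the inert case, let $L$ be a vertex lattice of type $2m+1$, and put $Y=\cZ(L)$.
\begin{enumerate}
\item We have $\cH^{-b}(\cK(\bx))\cong\Omega^b_{Y/k}$. Hence there is a multiplicative spectral sequence
\[
E_2^{a,-b}=H^a(Y,\Omega^b_{Y/k})\Longrightarrow H^{a-b}(\bx).
\]
\item The element $p\in H^0(\bx)$ is represented by $\pm c_1(\cL)\in H^1(Y,\Omega^1_{Y/k})$, where $\cL$ is the rank one part of the Lie algebra of the universal $p$-divisible group.
\item The annihilator of $\bigoplus_iH^i(\bx)$ in $W$ is $p^{m+1}W$.
\end{enumerate}
\end{theorem}

The Kudla--Rapoport formula identifies $\Int(L)$ with $-\frac{d}{dX}\Den(X,L)|_{X=1}$, where $\Den(X,L)$ is the normalized local density polynomial. When the intersection is isolated, the module structure sees the whole polynomial, and hence its derivatives of all orders.

\begin{theorem}\label{main3}
In the inert case with $n\ge2$, let $L$ have an orthogonal basis with valuations $(0,\dots,0,a,b)$, $0\le a<b$. Put $j=(a+b+1)/2$. Then $H^i(\bx)=0$ for $i\ne0$, and
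\[
H^0(\bx)\cong\bigoplus_{l=0}^{a}\,(W/p^{j-l})^{\oplus p^l}.
\]
Consequently, if we write $H^0(\bx)\cong\bigoplus_\nu W/p^{e_\nu}$, then
\[
X^{-j}(1+X)\Den(X,L)=\sum_\nu\,(X^{-e_\nu}-X^{e_\nu}).
\]
\end{theorem}

In the ramified case we obtain a complete answer. It has the same shape in the diagonal and the anti-diagonal cases of \cite{HSY}.

\begin{theorem}\label{main4}
In the ramified case, let $\mu(L)$ be the number of self-dual lattices in $\bV$ that contain $L$. Then
\[
H^0(\bx)\cong\Oo_{\breve F}/\pi^{\val(L)+1},\qquad H^{-1}(\bx)\cong k^{\mu(L)},
\]
and $H^i(\bx)=0$ for all other $i$.
\end{theorem}

Thus the duality of Theorem \ref{main1} fails at a ramified prime. The module $H^{-1}(\bx)$ that causes the failure also determines the correction term of \cite{HSY}; see Remark \ref{rem:correction}.

These results fall short of a formula for $H^i(\bx)$ for an arbitrary lattice. For lattices of type at least three that are not vertex lattices, we prove only Theorem \ref{main1}. We also obtain no new case of the numerical Kudla--Rapoport formula, which is known in both settings. In each case that we compute, the annihilator depends only on $\val(L)$, as it does for $n=1$ by \cite{Gro86}. We do not know whether it is always $p^{(\val(L)+1)/2}W$ in the inert case.

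Section \ref{sec:prelim} recalls the deformation theory of special divisors. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec:duality}, \ref{sec:vertex} and \ref{sec:isolated}. In these four sections we are in the inert case. Section \ref{sec:ramified} treats the ramified case and is independent of the others.

\section{Preliminary}\label{sec:prelim}

\subsection{Vector bundles on $\cN$}

The formal scheme $\cN$ is formally smooth of relative dimension $n-1$ over $W$. Let $X$ be the universal $p$-divisible group and $\bX$ the framing object. The action of $\Oo_F$ gives a $\mathbb Z/2$-grading on the covariant Dieudonn\'e crystal $\mathbb D(X)$. We index it so that $\cL=\operatorname{Lie}(X)_0$ has rank one. The degree zero part of the Hodge sequence is
\[
0\longrightarrow\cF\longrightarrow\cD\longrightarrow\cL\longrightarrow0,
\]
where $\cD=\mathbb D(X)_0$ has rank $n$. The degree one part of the Hodge filtration is the annihilator of $\cF$ under the polarization. So, by Grothendieck--Messing theory, the Gauss--Manin connection induces an isomorphism
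\begin{equation}\label{eq:KS}
\cF\otimes\cL^{-1}\xrightarrow{\ \sim\ }\Omega^1_{\cN/W}.
\end{equation}

Let $\cE$ be the canonical lifting of signature $(0,1)$, so that $\bV=\Hom_{\Oo_F}(\cE_k,\bX)\otimes\Q$. Its Hodge filtration is $\mathbb D(\cE)_0$, and we fix a generator of this rank one module. For $x\neq0$, the locus $\cZ(x)$ where $x$ lifts to a homomorphism $\cE\to X$ is a Cartier divisor, possibly empty (\cite[Proposition 3.5]{KR11}).

The next lemma is standard; compare \cite[Section 4]{How19}. We recall the proof because we need the map that it constructs.

\begin{lemma}\label{lem:normal}
We have $\Oo(\cZ(x))|_{\cZ(x)}\cong\cL|_{\cZ(x)}$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\cZ(x)$, and let $\widetilde\cZ$ be defined by $I^2$. Give $I/I^2$ the trivial divided powers. Evaluating $x$ on this thickening and applying it to the generator of $\mathbb D(\cE)_0$ gives a section of $\cD|_{\widetilde\cZ}$. Let $\operatorname{ob}(x)$ be its image in $\cL|_{\widetilde\cZ}$.

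By Grothendieck--Messing theory, $x$ lifts over a closed formal subscheme between $\cZ(x)$ and $\widetilde\cZ$ if and only if $\operatorname{ob}(x)$ vanishes there. So the zero locus of $\operatorname{ob}(x)$ is exactly $\cZ(x)$. This means that $\operatorname{ob}(x)$ generates the line bundle $(I/I^2)\otimes\cL$ on $\cZ(x)$.
\end{proof}

\subsection{The Koszul complex}

We represent $\cK(\bx)$ by the Koszul complex of
\[
\bigoplus_i\Oo(-\cZ(x_i))\longrightarrow\Oo_\cN,
\]
which is a sheaf of differential graded algebras. Its cohomology sheaves are coherent modules on $\cZ(L)$. The latter is a proper scheme over $W/p^r$ for some $r$ (\cite[Lemma 2.10.1]{LZ22}).

\section{Duality}\label{sec:duality}

\begin{lemma}\label{lem:det}
The line bundle $\det\cD$ is trivial. Hence $\Omega^{n-1}_{\cN/W}\cong\cL^{-n}$.
\end{lemma}

\begin{proof}
Let $M(\bX)$ be the Dieudonn\'e module of $\bX$. By \cite[Proposition 5.15]{RZ}, the framing identifies $\cD$ on the rigid generic fiber with the constant bundle $M(\bX)_0\otimes_W\Oo_{\cN^{\mathrm{rig}}}$. A generator of $\det M(\bX)_0$ thus gives a nowhere vanishing analytic section $\delta$ of $\det\cD$.

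Let $M=M_0\oplus M_1\subset M(\bX)[1/p]$ be the Dieudonn\'e module of a point of $\cN(k)$. Let $c$ be the index of $M_0$ relative to $M(\bX)_0$, taken additively. Since $M_1$ is dual to $M_0$, its relative index is $-c$. On the other hand $VM_1$ has colength one in $M_0$, and the same holds for $\bX$. So $c=-c$, and $c=0$. Therefore $\delta$ generates $\det\cD$ at every $W$-point of $\cN$.

Choose an affine open $\Spf R\subset\cN$ with a trivialization of $\det\cD$. Then $\delta$ is an invertible analytic function on the generic fiber. The tube of each closed point is an open polydisc containing a $W$-point. An invertible function on an open polydisc has constant absolute value, so $|\delta|=1$ everywhere. As $R$ is normal and flat over $W$, every analytic function bounded by $1$ lies in $R$ (\cite[Theorem 7.4.1]{dJ}). Hence $\delta\in R^\times$, and $\delta$ trivializes $\det\cD$.

Finally, \eqref{eq:KS} gives $\Omega^{n-1}_{\cN/W}\cong\det\cF\otimes\cL^{1-n}\cong\det\cD\otimes\cL^{-n}$.
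\end{proof}

For a perfect complex $\mathcal P$ on $\cN$, put
\[
\mathbf D(\mathcal P)=R\mathcal Hom\bigl(\mathcal P,\Omega^{n-1}_{\cN/W}[n]\bigr).
\]
Suppose that the cohomology sheaves of $\mathcal P$ are modules on a closed subscheme proper over some $W/p^r$. Then Grothendieck duality gives isomorphisms, functorial in $\mathcal P$,
\begin{equation}\label{eq:duality}
H^{-i}(\cN,\mathbf D(\mathcal P))\cong\Hom_W\bigl(H^i(\cN,\mathcal P),W[1/p]/W\bigr).
\end{equation}
Only the theory for schemes is needed here. Indeed, apply $p$-adic uniformization (\cite[Chapter 6]{RZ}, \cite[Section 6]{VW}) with a sufficiently small level away from $p$. It identifies the completion of $\cN$ along the support with the completion of a smooth quasi-projective $W$-scheme along a proper closed subset. So \eqref{eq:duality} is duality with proper supports on that scheme (\cite{Har}).

\begin{proof}[Proof of Theorem \ref{main1}]
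By Lemma \ref{lem:normal},
\[
R\mathcal Hom(\Oo_{\cZ(x_i)},\Oo_\cN)\cong\Oo(\cZ(x_i))|_{\cZ(x_i)}[-1]\cong\Oo_{\cZ(x_i)}\otimes\cL[-1].
\]
Duals of perfect complexes commute with derived tensor products. So the dual of $\cK(\bx)$ is $\cK(\bx)\otimes\cL^n[-n]$, and Lemma \ref{lem:det} gives
\begin{equation}\label{eq:selfdual}
\mathbf D(\cK(\bx))\cong\cK(\bx).
\end{equation}
The pairing now comes from \eqref{eq:duality}.

The cohomology sheaves of $\cK(\bx)$ lie in degrees at most $0$, so $H^i(\bx)=0$ for $i>\dim\cZ(L)$. The remaining assertions follow from the pairing.
\end{proof}

\section{Special cycles of vertex lattices}\label{sec:vertex}

Let $L$ be a vertex lattice of type $2m+1$, and write $Y=\cZ(L)$ and $\cK=\cK(\bx)$. The space $Q=(L^\vee/L)\otimes_{\Oo_F}k$ has dimension $2m+1$. The Hermitian form on $\bV$, multiplied by $p$, induces a non-degenerate form $\{\,,\}$ on $Q$ which is linear in the first variable and $p$-linear in the second. We use two known facts.

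\begin{enumerate}
\item[(a)] The scheme $Y$ is a smooth, projective, connected $k$-variety of dimension $m$. For the reduced scheme this is in \cite{VW}, and reducedness is proved in \cite{LZhu} (see also \cite{RTZ}).
\item[(b)] Send a point of $Y(k)$ with Dieudonn\'e module $M$ to $VM_1/(L\otimes_{\Oo_F}W)\subset Q$. This is a bijection onto the set of totally isotropic subspaces of $Q$ of dimension $m$ (\cite{Vol}, \cite{VW}).
\end{enumerate}

\subsection{The excess bundle}

The homomorphisms in $L$ give a map
\[
\xi:L\otimes_{\Oo_F}\Oo_Y\longrightarrow\cF|_Y\subset\cD|_Y.
\]
Put $\cC=\cF|_Y/\operatorname{im}\xi$ and $\cC'=\cD|_Y/\operatorname{im}\xi$. From now on we write $\cL$ for $\cL|_Y$, so that $\cC'/\cC=\cL$.

Let $\widetilde Y$ be a smooth $p$-adic formal lifting of an affine open of $Y$. Extend the embedding to a map $\widetilde Y\to\cN$, and let $\widetilde\cD$ be the pullback of $\cD$. Evaluate the homomorphisms $x_i$ and their adjoints on this divided power thickening. The composite $\cE^n\to X\to\cE^n$ is given by the Gram matrix. We therefore get inclusions
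\begin{equation}\label{eq:sandwich}
L\otimes\Oo_{\widetilde Y}\subset\widetilde\cD\subset L^\vee\otimes\Oo_{\widetilde Y},
\end{equation}
which are horizontal for the Gauss--Manin connection. Since $pL^\vee\subset L$, they show that
\begin{equation}\label{eq:divide}
\cC'=\widetilde\cD/(L\otimes\Oo_{\widetilde Y})\subset Q\otimes\Oo_Y,
\qquad
\ker\xi=p\widetilde\cD/(pL\otimes\Oo_{\widetilde Y})\xrightarrow[\ \sim\ ]{1/p}\cC'.
\end{equation}

Both successive quotients in \eqref{eq:sandwich} are $\Oo_Y$-modules of projective dimension at most one over $\Oo_{\widetilde Y}$. By the Auslander--Buchsbaum formula they are locally free on $Y$. So $\cC\subset\cC'$ are subbundles of $Q\otimes\Oo_Y$, and $\cC'$ is stable under the trivial connection $\nabla$. On fibers, the maps in \eqref{eq:divide} are described by Dieudonn\'e modules alone. Since $Y$ is reduced, they do not depend on the lifting, and they glue over $Y$.

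Let $J$ be the ideal of $Y$ in $\cN$. By Lemma \ref{lem:normal}, the Koszul differential induces a surjection
\[
\beta:\cK^{-1}|_Y=L\otimes_{\Oo_F}\cL^{-1}\longrightarrow J/J^2,\qquad x\otimes\lambda\longmapsto\lambda(\operatorname{ob}(x)).
\]
As $Y$ is smooth and lies in the smooth special fiber of $\cN$, we have an exact sequence
\begin{equation}\label{eq:conormal}
0\to\Oo_Y\cdot p\to J/J^2\to\Omega^1_{\cN/W}|_Y\to\Omega^1_{Y/k}\to0.
\end{equation}

\begin{proposition}\label{prop:excess}
We have $\ker\beta\cong\Omega^1_{Y/k}$. The class of the extension
\begin{equation}\label{eq:extension}
0\to\ker\beta\to\beta^{-1}(\Oo_Y\cdot p)\to\Oo_Y\cdot p\to0
\end{equation}
is $\pm c_1(\cL)\in H^1(Y,\Omega^1_{Y/k})$.
\end{proposition}

\begin{proof}
Under \eqref{eq:KS}, the composite of $\beta$ with $J/J^2\to\Omega^1_{\cN/W}|_Y$ is $\pm\xi\otimes1$. Indeed, a tangent vector $v\in\Hom(\cF,\cL)$ deforms $\cF$ to the graph of $v$, and the obstruction to lifting $x$ is then $-v(\xi(x))$.

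By \eqref{eq:conormal}, this has two consequences. First, the second fundamental form of $\nabla$ is an isomorphism
\begin{equation}\label{eq:second}
\cC\xrightarrow{\ \sim\ }\cL\otimes\Omega^1_{Y/k}.
\end{equation}
Second, $\beta^{-1}(\Oo_Y\cdot p)=\ker\xi\otimes\cL^{-1}$.

To compute $\beta$ on this subsheaf, pull back to $\widetilde Y\otimes W/p^2$. The canonical divided powers on $pW/p^2W$ are trivial because $p>2$. So, for $c\in\widetilde\cD$, the map $\beta$ sends $pc\otimes\lambda$ to $p\lambda(\bar c)$, where the bar denotes the image in $\cL$. Thus \eqref{eq:divide} identifies \eqref{eq:extension} with
\[
0\to\cC\otimes\cL^{-1}\to\cC'\otimes\cL^{-1}\to\Oo_Y\to0.
\]
Together with \eqref{eq:second}, this proves the first assertion.

By \eqref{eq:second}, every local generator of $\cL$ has a unique lifting $c\in\cC'$ with $\overline{\nabla c}=0$. Let $c_1,c_2$ be two such liftings, with $\bar c_1=g\bar c_2$. Then $c_1-gc_2$ lies in $\cC$, and its image under \eqref{eq:second} is $-\bar c_1\otimes dg/g$. So the extension is given, up to sign, by the cocycle $d\log g$, which represents $c_1(\cL)$.
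\end{proof}

\subsection{The degree of $Y$}

The description of $Y$ by equations in the next proof is the one used for Fano schemes of $q$-bic hypersurfaces in \cite{Che}.

\begin{lemma}\label{lem:degree}
The class $c_1(\cL)^m$ is non-zero in $H^m(Y,\Omega^m_{Y/k})\cong k$.
\end{lemma}

\begin{proof}
The line bundle $\det\cC'$ has a connection, so its class in $H^1(Y,\Omega^1_{Y/k})$ vanishes. Hence $c_1(\cL)=c_1(\cC^\vee)$ in this group. It suffices to show that the integer $\deg c_1(\cC^\vee)^m$ is prime to $p$.

The subbundle $\cC$ defines a morphism $Y\to\operatorname{Gr}_m(Q)$. It is unramified by \eqref{eq:second} and injective on points by (b), so it is a closed immersion. Let $S$ be the tautological subbundle on the Grassmannian. The form $\{\,,\}$ is a section of $S^\vee\otimes\operatorname{Fr}^*S^\vee$, where $\operatorname{Fr}$ is the absolute Frobenius. At a zero of this section, its differential sends $\varphi\in\Hom(S,Q/S)$ to the form $(u,v)\mapsto\{\varphi u,v\}$. This map is surjective because $\{\,,\}$ is non-degenerate. So the zero scheme is smooth of codimension $m^2$, and by (b) it equals $Y$.

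If $u_1,\dots,u_m$ are the Chern roots of $S^\vee$, we get
\[
[Y]=\prod_{i,j}(u_i+pu_j)\equiv c_m(S^\vee)^m\pmod p.
\]
The right side is the class of the $m$-planes in a fixed subspace of dimension $m+1$. This is a linear $\bP^m$ in the Pl\"ucker embedding. Hence $\deg c_1(\cC^\vee)^m\equiv1\pmod p$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The ideal $J$ is regular. So locally $\cK$ is the tensor product of the Koszul complex of a regular sequence generating $J$ with an exterior algebra having zero differential. It follows that reduction modulo $J$ identifies $\cH^{-1}(\cK)$ with $\ker\beta$, and that $\cH^{-b}(\cK)=\bigwedge^b\cH^{-1}(\cK)$. Proposition \ref{prop:excess} now gives (1). The spectral sequence comes from the truncations $\tau_{\le-b}\cK$, which form a multiplicative filtration.

On the members $U_i$ of an affine covering, choose $\eta_i\in\cK^{-1}(U_i)$ with $d\eta_i=p$. In the \v Cech complex of $\cK$, the element $p$ is cohomologous, up to sign, to the cocycle $(\eta_i-\eta_j)$. This cocycle has values in $\tau_{\le-1}\cK$. The $\eta_i$ reduce to local splittings of \eqref{eq:extension}. So its class in $H^1(Y,\cH^{-1}(\cK))$ is $\pm c_1(\cL)$, which proves (2).

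Since $\tau_{\le-m-1}\cK$ is acyclic, multiplicativity gives $p^{m+1}=0$ in the ring $H^0(\bx)$. Hence $p^{m+1}$ kills every $H^i(\bx)$. In the same way, $p^m$ is the image of $\pm c_1(\cL)^m$ under the edge map
\begin{equation}\label{eq:edge}
H^m(Y,\Omega^m_{Y/k})=H^0(\cN,\tau_{\le-m}\cK)\longrightarrow H^0(\bx).
\end{equation}
By Lemma \ref{lem:degree}, it remains to show that \eqref{eq:edge} is injective.

The map $\cK\to\Oo_Y$ is surjective on $H^0$, as $H^0(Y,\Oo_Y)=k$. Apply $\mathbf D$ and use \eqref{eq:selfdual}. We obtain a map
\[
\Omega^m_{Y/k}[m]\cong\mathbf D(\Oo_Y)\longrightarrow\cK,
\]
which is injective on $H^0$ by \eqref{eq:duality}. Its source lies in degree $-m$, so it factors through $\tau_{\le-m}\cK$. Therefore \eqref{eq:edge} is non-zero. Its source has length one, so it is injective. This proves (3). \qed

\begin{corollary}
If $m\le2$, the spectral sequence of Theorem \ref{main2} degenerates. For $m=1$ we have
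\[
H^0(\bx)\cong W/p^2,\qquad H^{1}(\bx)\cong H^{-1}(\bx)\cong k^{p(p-1)/2}.
\]
\end{corollary}

\begin{proof}
A differential can be non-zero only if $m=2$. The candidates are $H^0(\Oo_Y)\to H^2(\Omega^1_Y)$ and $H^0(\Omega^1_Y)\to H^2(\Omega^2_Y)$. The first vanishes because $1$ survives, and the second because \eqref{eq:edge} is injective. For $m=1$, the variety $Y$ is the Fermat curve of degree $p+1$.
\end{proof}

\section{Isolated intersections and local densities}\label{sec:isolated}

Let $L$ be as in Theorem \ref{main3}. The integer $a+b=\val(L)$ is odd. The scheme $\cZ(L)$ is Artinian (\cite[Theorem 5.1]{KR11}), so the equations of the $\cZ(x_i)$ form a regular sequence. Hence $\cK(\bx)\cong\Oo_{\cZ(L)}$, and we may assume that $\bx$ is orthogonal. The unimodular vectors cut out the Rapoport--Zink space for $n=2$ (\cite[Section 5]{KR11}). So we may also assume that $n=2$ and $\cN=\Spf R$ with $R=W[[t]]$.

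By \cite[Proposition 8.1]{KR11}, a vector $x$ of valuation $c$ satisfies
\[
\cZ(x)=\sum_{0\le s\le c,\ s\equiv c\ (2)}\cZ_s(x).
\]
Here $\cZ_s(x)$ is a quasi-canonical divisor. It is the formal spectrum of a discrete valuation ring of degree $d_s$ over $W$, where $d_0=1$ and $d_s=p^{s-1}(p+1)$ for $s\ge1$.

Let $g_s$ be the distinguished polynomial defining $\cZ_s(x_1)$ if $s\equiv a\pmod 2$, and defining $\cZ_s(x_2)$ if $s\equiv b\pmod 2$. For $s\ge1$ the element $t$ is a uniformizer of $R/(g_s)$, so $g_s$ is an Eisenstein polynomial. Put $f_{-1}=1$ and, whenever the factors are defined,
\[
f_c=\prod_{0\le s\le c,\ s\equiv c\ (2)}g_s.
\]
Then $\deg f_c=1+p+\dots+p^c$ and $H^0(\bx)=R/(f_a,f_b)$.

\begin{lemma}\label{lem:euclid}
Let $0\le c<c'$ have opposite parity, with $f_c$ and $f_{c'}$ defined. As a $W$-module,
\[
R/(f_c,f_{c'})\cong\bigoplus_{l=0}^c\bigl(W/p^{(c+c'+1)/2-l}\bigr)^{\oplus p^l}.
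\]
\end{lemma}

\begin{proof}
The local ring $B=R/(f_c)$ is free of rank $\deg f_c$ over $W$, and $t^{\deg f_c}\in pB$. For $s>c$ we have $d_s\ge2\deg f_c$, so $t^{d_s}\in p^2B$. Since $g_s$ is Eisenstein, it follows that $g_s\in pB^\times$. Therefore
\begin{equation}\label{eq:euclid}
f_{c'}\in p^{(c'-c+1)/2}f_{c-1}B^\times.
\end{equation}

We claim that multiplication by $f_{c-1}$ on $B$ has the elementary divisor $p^{c-l}$ with multiplicity $p^l$, for $0\le l\le c$. This is clear for $c=0$. For $c>0$ the cokernel is $R/(f_{c-1},f_c)$. By induction on $c$, it accounts for the terms with $l<c$, and the remaining $p^c$ elementary divisors are units. The lemma follows from the claim and \eqref{eq:euclid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The structure of $H^0(\bx)$ is Lemma \ref{lem:euclid} with $(c,c')=(a,b)$.

The polynomial $\Den(X,L)$ is normalized as in \cite[Section 3]{LZ22}, and it does not change when a unimodular summand is removed from $L$. Nagaoka's formula (see \cite[Section 9]{KR11}) reads
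\[
\Den(X,L)=\sum_{l=0}^a(pX)^l\sum_{r=0}^{a+b-2l}(-X)^r.
\]
The inner sum is $(1-X^{2(j-l)})/(1+X)$. Hence
\[
X^{-j}(1+X)\Den(X,L)=\sum_{l=0}^ap^l\,(X^{-(j-l)}-X^{j-l}),
\]
as asserted.
\end{proof}

\section{The Kr\"amer model for $U(1,1)$}\label{sec:ramified}

We are now in the ramified case. We compute the cohomology of each term of the Koszul complex on the special fiber, which is a tree of projective lines. Line bundles on Drinfeld's half plane have been treated in this way since \cite{Tei}.

\subsection{The special fiber}

We need the following facts from \cite{HSY}.

\begin{enumerate}
\item[(A)] The formal scheme $\cN$ is $\pi$-adic and flat over $\Oo_{\breve F}$. Its special fiber $\cN_k$ is a reduced nodal curve whose dual graph is a locally finite tree. The components are projective lines $\bP_{\Lambda_2}$ and $\Exc_{\Lambda_0}$, indexed by the vertex lattices of type $2$ and of type $0$. The latter are the self-dual lattices. We view the $\Lambda_2$ as the vertices and the $\Lambda_0$ as the edges of a $(q+1)$-regular tree. The line $\Exc_{\Lambda_0}$ meets exactly the two lines attached to the ends of the edge $\Lambda_0$, and $\Exc_{\Lambda_0}^2=-2$. (See \cite[Proposition 3.6, Section 4.3, Lemma 5.2]{HSY}.)

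\item[(B)] For $x\ne0$ of integral norm, the vertex lattices containing $x$ form a non-empty subtree $\cT(x)$. The degree of $\Oo(-\cZ(x))$ is $-1$ on $\bP_{\Lambda_2}$ for $\Lambda_2\in\cT(x)$, it is $1$ on $\Exc_{\Lambda_0}$ for $\Lambda_0\in\cT(x)$, and it is $0$ on all other components. (See \cite[Section 3.2, Lemmas 5.4 and 5.5]{HSY}.)

\item[(C)] Put $\cT=\cT(x_1)\cap\cT(x_2)$. It depends only on $L$, and it has $\mu(L)$ edges. If $T$ is equivalent to a diagonal matrix with valuations $a\le b$, then $\cT$ is a ball of radius $a+\frac12$ around the midpoint of an edge, and
\[
\Int(L)=a+b-2(q+\dots+q^a).
\]
Otherwise $\val(L)=2r-1$ with $r\ge1$, the tree $\cT$ is a ball of radius $r$ around a vertex, and
\[
\Int(L)=2r-(q+1)\frac{q^r-1}{q-1}.
\]
(See \cite[Theorem 1.1, Lemma 3.16]{HSY} and the proof of \cite[Theorem 5.7]{HSY}.)
\end{enumerate}

In the two cases of (C), the number of edges is $1+2(q+\dots+q^a)$ and $(q+1)(q^r-1)/(q-1)$ respectively. So $\mu(L)\ge1$, and in both cases
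\begin{equation}\label{eq:HSY}
\Int(L)=\val(L)+1-\mu(L).
\end{equation}

\begin{lemma}\label{lem:acyclic}
Let $\cM$ be a line bundle on $\cN_k$. Suppose that each node is assigned to one of the two components through it, so that the following conditions hold.
\begin{enumerate}
\item Each component $E$ receives exactly $\deg(\cM|_E)+1$ nodes.
\item There is no infinite sequence $E_0,E_1,\dots$ of components such that each $E_i\cap E_{i+1}$ is a node assigned to $E_i$.
\end{enumerate}
Then $R\Gamma(\cN_k,\cM)=0$.
\end{lemma}

\begin{proof}
All degrees are at least $-1$. So $R\Gamma(\cN_k,\cM)$ is computed by the map
\[
\prod_EH^0(E,\cM|_E)\longrightarrow\prod_{y\text{ a node}}\cM|_y
\]
which takes the difference of the two values at each node. By (1), a section on $E$ can be prescribed freely at the nodes assigned to $E$, and these values determine it. Fix an element of the right side. The equations at the nodes assigned to $E$ then determine the section on $E$ from the sections on the other components through these nodes. By (2), this recursion is well founded, so it has exactly one solution.
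\end{proof}

\subsection{Cohomology of line bundles}

Put $\cT_i=\cT(x_i)$, $\cM_i=\Oo(-\cZ(x_i))$, and
\[
\cM=\cM_1\otimes\cM_2,\qquad\cM'=\cM\Bigl(\sum_{\Lambda_0\in\cT}\Exc_{\Lambda_0}\Bigr).
\]

\begin{proposition}\label{prop:lines}
We have
\[
R\Gamma(\cN,\Oo_\cN)=\Oo_{\breve F},\qquad R\Gamma(\cN,\cM_i)=0,\qquad R\Gamma(\cN,\cM')\cong\Oo_{\breve F}[-1].
\]
\end{proposition}

\begin{proof}
These complexes are derived $\pi$-complete, and their derived reductions modulo $\pi$ are the corresponding complexes on $\cN_k$. By the derived Nakayama lemma, it suffices to show that the latter are $k$, $0$ and $k[-1]$. We use Lemma \ref{lem:acyclic} three times. We say that a component lies in a subtree if its lattice does.

Let $y$ be a smooth point of $\cN_k$. Assign each node to the component farther from $y$. This shows that $\Oo(-y)$ is acyclic, so $R\Gamma(\cN_k,\Oo)=k$.

For $\cM_i$, give each exceptional line in $\cT_i$ both of its nodes. Give each component outside $\cT_i$ the node that leads towards $\cT_i$. By (B), the conditions of the lemma hold.

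For $\cM'$, facts (A) and (B) give the following degrees.
\begin{itemize}
\item On $\bP_{\Lambda_2}$ in $\cT$ the degree is $v-2$, where $v\ge1$ is the valence of $\Lambda_2$ in $\cT$. On an exceptional line in $\cT$ it is $0$.
\item On the components in $(\cT_1\cup\cT_2)\setminus\cT$, it is $-1$ for the lines $\bP_{\Lambda_2}$ and $1$ for the exceptional lines.
\item On all other components it is $0$.
\end{itemize}
Choose a smooth point $y$ on an exceptional line in $\cT$. Assign each node between two components in $\cT$ to the one nearer to $y$. Give each exceptional line in $(\cT_1\cup\cT_2)\setminus\cT$ both of its nodes. Give each component outside the subtree $\cT_1\cup\cT_2$ the node that leads towards it. Condition (1) then holds for $\cM'|_{\cN_k}(y)$, and condition (2) holds because $\cT$ is finite. So this bundle is acyclic, and $R\Gamma(\cN_k,\cM')\cong k[-1]$.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}

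The exceptional lines are disjoint, and $\cM'$ has degree $0$ on those in $\cT$. So there is an exact sequence
\[
0\to\cM\to\cM'\to\bigoplus_{\Lambda_0\in\cT}\Oo_{\Exc_{\Lambda_0}}\to0.
\]
By Proposition \ref{prop:lines}, $\cM$ has cohomology only in degree one, and
\[
H^1(\cN,\cM)\cong k^{\mu(L)}\oplus\Oo_{\breve F}.
\]

Now $\cK(\bx)$ is the complex $\cM\to\cM_1\oplus\cM_2\to\Oo_\cN$ in degrees $-2,-1,0$. Its middle term is acyclic. The hypercohomology spectral sequence therefore gives $H^i(\bx)=0$ for $i\ne-1,0$, and an exact sequence
\[
0\to H^{-1}(\bx)\to k^{\mu(L)}\oplus\Oo_{\breve F}\to\Oo_{\breve F}\to H^0(\bx)\to0.
\]
The outer terms have finite length, so the middle map is non-zero. Its kernel is then the torsion submodule $k^{\mu(L)}$, and its cokernel is $\Oo_{\breve F}/\pi^e$ for some $e$. Comparing $\Int(L)=e-\mu(L)$ with \eqref{eq:HSY} gives $e=\val(L)+1$. \qed

\begin{remark}\label{rem:correction}
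Let $\mathcal H$ be the hyperbolic plane of \cite{HSY}, and let $S$ be the Gram matrix of an anisotropic unimodular plane. The formulas in \cite[Section 6]{HSY} give
\[
\alpha(\mathcal H,T)=(1-q^{-2})(\mu(L)+1),\qquad\alpha(S,S)=2(q+1).
\]
By Theorem \ref{main4}, the correction term in \cite[Theorem 1.3]{HSY} is therefore
\[
\frac{2q^2}{q^2-1}\,\frac{\alpha(\mathcal H,T)}{\alpha(S,S)}=\frac{1+\dim_kH^{-1}(\bx)}{q+1}.
\]
\end{remark}

\begin{thebibliography}{CHLZ26}

\bibitem[Che]{Che} R. Cheng, \emph{$q$-bic hypersurfaces and their Fano schemes}, preprint, 2023.

\bibitem[CHLZ26]{CHLZ} S. Cho, Q. He, C. Lee and Z. Zhang, \emph{Arithmetic Siegel--Weil formulas for unitary Shimura varieties with Iwahori levels}, arXiv:2611.32570.

\bibitem[CHZ23]{CHZ} S. Cho, Q. He and Z. Zhang, \emph{On the Kudla--Rapoport conjecture for unitary Shimura varieties with maximal parahoric level structure at unramified primes}, arXiv:2312.16906.

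\bibitem[dJ95]{dJ} A. J. de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995).

\bibitem[Gro86]{Gro86} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986).

\bibitem[Har66]{Har} R. Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. \textbf{20}, Springer, 1966.

\bibitem[HLSY23]{HLSY} Q. He, C. Li, Y. Shi and T. Yang, \emph{A proof of the Kudla--Rapoport conjecture for Kr\"amer models}, Invent. Math. \textbf{234} (2023).

\bibitem[HSY23]{HSY} Q. He, Y. Shi and T. Yang, \emph{The Kudla--Rapoport conjecture at a ramified prime for $U(1,1)$}, Trans. Amer. Math. Soc. \textbf{376} (2023). Numbering as in the arXiv version.

\bibitem[HZ26]{HZ} Q. He and B. Zhu, \emph{Kudla--Rapoport conjecture for the product of Drinfeld spaces}, arXiv:2612.03101.

\bibitem[How19]{How19} B. Howard, \emph{Linear invariance of intersections on unitary Rapoport--Zink spaces}, Forum Math. \textbf{31} (2019).

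\bibitem[Kud97]{Kud97} S. Kudla, \emph{Central derivatives of Eisenstein series and height pairings}, Ann. of Math. \textbf{146} (1997).

\bibitem[KR11]{KR11} S. Kudla and M. Rapoport, \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}, Invent. Math. \textbf{184} (2011).

\bibitem[LZ22]{LZ22} C. Li and W. Zhang, \emph{Kudla--Rapoport cycles and derivatives of local densities}, J. Amer. Math. Soc. \textbf{35} (2022).

\bibitem[LZh17]{LZhu} C. Li and Y. Zhu, \emph{Remarks on the arithmetic fundamental lemma}, Algebra Number Theory \textbf{11} (2017).

\bibitem[Luo25]{Luo} Y. Luo, \emph{Kudla--Rapoport conjecture for unramified maximal parahoric level}, arXiv:2504.18528.

\bibitem[RTZ13]{RTZ} M. Rapoport, U. Terstiege and W. Zhang, \emph{On the arithmetic fundamental lemma in the minuscule case}, Compos. Math. \textbf{149} (2013).

\bibitem[RZ96]{RZ} M. Rapoport and T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.

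\bibitem[Tei93]{Tei} J. Teitelbaum, \emph{Modular representations of $\mathrm{PGL}_2$ and automorphic forms for Shimura curves}, Invent. Math. \textbf{113} (1993).

\bibitem[Ter13]{Ter13} U. Terstiege, \emph{Intersections of special cycles on the Shimura variety for $\mathrm{GU}(1,2)$}, J. Reine Angew. Math. \textbf{684} (2013).

\bibitem[Vol10]{Vol} I. Vollaard, \emph{The supersingular locus of the Shimura variety for $\mathrm{GU}(1,s)$}, Canad. J. Math. \textbf{62} (2010).

\bibitem[VW11]{VW} I. Vollaard and T. Wedhorn, \emph{The supersingular locus of the Shimura variety of $\mathrm{GU}(1,n-1)$ II}, Invent. Math. \textbf{184} (2011).

\end{thebibliography}

\end{document}
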